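\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Pb{\mathbb{P}}
\def\E{\mathbb{E}}
\def\V{\mathbb{V}}
\def\ba{\mathbf{a}}
\def\be{\mathbf{e}}
\def\tf{\tilde{f}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}

\title{Corner preference parking in a box of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cubes of side $\ell$ are parked at random in $[0,L]^n$, each closer to the
origin than the one before. Fuchs, Hwang, Itoh and Mahmoud determined the
asymptotics of the number of cubes when $L=2\ell$ and $\ell$ is fixed. We
remove both restrictions. The distribution is approximated by a
two-parameter family of laws with error $O(1/\log n)$, uniformly in $L$ and
$\ell$, and this rate is optimal. The variance is bounded exactly when
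$L/\ell$ is polynomially bounded in $n$. For fixed $\ell$, the oscillating
law of the case $L=2\ell$ persists up to an explicit threshold for $L$. For
every fixed box we find the mean, including the leading term of its error.
\end{abstract}

\paragraph{Introduction.}
Let $n\ge1$, $\ell\ge1$ and $L\ge2\ell$ be integers, and put $N:=L-\ell$.
Consider the Markov chain on $\{0,\dots,N\}^n$ that starts at $(N,\dots,N)$
and jumps from $\ba$ to a uniformly chosen point of
\[
    \bigl\{\mathbf{x}\,:\,0\le x_i\le a_i\text{ for all }i,\quad
    \max\nolimits_i(a_i-x_i)\ge\ell\bigr\}.
\]
The chain stops when this set is empty, and $Y_n$ denotes the number of
jumps. If each point is read as the lowest corner of a cube of side $\ell$,
then $Y_n$ counts the cars after the first in the corner preference parking
problem of Fuchs, Hwang, Itoh and Mahmoud \cite{FHIM}. (No second car fits
when $L<2\ell$.)

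The problem is posed in \cite{FHIM} for all $L$ and $\ell$, and solved for
fixed $L=2\ell$. We write $X_n$ for $Y_n$ in that case. With
$p:=1/(\ell+1)$, Theorems 1 and 2 of \cite{FHIM} give
\begin{equation}\label{old}
    \E(X_n)=\log_{1/p}n+Q_E(\log_{1/p}n)+O(n^{-1}),\qquad
    \V(X_n)=Q_V(\log_{1/p}n)+O(n^{-1}),
\end{equation}
where $Q_E$ and $Q_V$ are continuous $1$-periodic functions with explicit
Fourier series. Their Theorem 3 approximates the distribution of $X_n$.

These results rest on a binomial recurrence in a single integer. For
$L>2\ell$ there is no such reduction, and the general theorems on decreasing
chains on the integers \cite{AM,JLL} do not apply. We know of no earlier
analysis of this range in high dimension. Related models are one-sided
interval trees \cite{Janson}, chain records \cite{Gnedin} and lattice record
patterns \cite{KL}. For maxima of independent Poisson-like variables, the
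passage from oscillation to a Gumbel limit was studied by Anderson, Coles and
H\"usler \cite{ACH}.

We treat the whole range of the three parameters. Theorem~\ref{thm:cmp}
compares $Y_n$ with a maximum of independent variables, for all $n,L,\ell$.
Theorem~\ref{thm:fix} extends \eqref{old} to every fixed box, with an error
term of exact order. Our main result, Theorem~\ref{thm:main}, approximates
the distribution uniformly in $L$ and $\ell$, at the optimal rate. It yields
the limit laws in all regimes (Corollary~\ref{cor}), the mean up to $o(1)$
and the order of the variance (Theorem~\ref{thm:mom}). The approximating laws
are given by rapidly convergent series, not in closed form. The unrestricted
parking problem, also described in \cite{FHIM}, is not considered here.

Unless stated otherwise, $c$, $C$ and all implied constants are positive and
absolute.

\paragraph{The parking problem as a particle system.}
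Call a coordinate of value $a\ge\ell$ a \emph{particle at level} $a$. Smaller
coordinates have no further influence, so a position is described by a
\emph{configuration} $\ba$, a finite multiset of levels. We allow any initial
configuration, and then write $Y$ and $\Pb_\ba$.

In a \emph{free step}, each particle moves independently from its level $a$
to a uniform point $a'\in\{0,\dots,a\}$. It \emph{drops} if $a'\le a-\ell$,
and it is removed if $a'<\ell$. The probability of dropping and the
probability of not being removed are both
\[
    d(a):=1-\frac{\ell}{a+1}=1-e^{-\theta(a)},\qquad\text{where }
    \theta(a):=\log\frac{a+1}{\ell}.
\]
For a configuration put $\Theta:=\sum\theta(a_i)$, $D:=\sum d(a_i)\le\Theta$
and $D_2:=\sum d(a_i)^2$. Let $K$ be the kernel of a free step. Let $K^+$ and
$K^-$ be $K$ conditioned on at least one drop and on no drop, respectively.
Then
\begin{equation}\label{K}
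    K=(1-e^{-\Theta})K^++e^{-\Theta}K^-.
\end{equation}
Parking is the chain with kernel $K^+$, and $Y$ is its extinction time. The
chain $\ba(k)$ with kernel $K$ is the \emph{free process}, and $M$ is its
extinction time.

A single free particle has the substochastic matrix $P(a,b)=1/(a+1)$,
$\ell\le b\le a$. Let $\phi_j(a)$ be its probability of surviving $j$ steps.
Then $\phi_1=d$ and
$\phi_2(a)\ge(a+1)^{-2}\sum_{b=\ell}^a(b+1-\ell)\ge d(a)^2/2$.

Let $a_k$ be the level at time $k$ of a free particle started at $N$. A free
step multiplies the mean of $\binom aj$ by $1/(j+1)$. Hence, by
inclusion--exclusion,
\begin{equation}\label{explicit}
    \Pb(a_k=b)=\sum_{b\le j\le N}(-1)^{j-b}\binom jb\binom Nj(j+1)^{-k}.
\end{equation}
We write
\[
    t:=\theta(N),\qquad s_k:=\Pb(a_k\ge\ell),\qquad
    \lambda_k:=ns_k,\qquad \kappa_k:=s_{k-1}/s_k,\qquad \rho:=8/9.
\]
For $n$ particles started at $N$ we have $\Pb(M\le k)=(1-s_k)^n$, and
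$\mu_k(b):=n\Pb(a_k=b)$, $b\ge\ell$, is the intensity of $\ba(k)$. Note that
$t=\log(L/\ell)+O(1)$.

Part (i) of the next lemma is the familiar independence property of weak
records; see \cite{Stepanov}.

\begin{lmm}\label{lm:life}
Let $G_1,G_2,\dots$ be independent, with $\Pb(G_v\ge j)=(v+1)^{-j}$ for
$j\ge0$.
\begin{itemize}
\item[(i)] $\Pb(a_k\ge b)=\Pb(G_b+\dots+G_N\ge k)$ for $1\le b\le N$. In
particular, $s_k=\Pb(S\ge k)$, where $S:=G_\ell+\dots+G_N$.
\item[(ii)] $1<\kappa_k\le\ell+1$ and
$\kappa_k\le\kappa_{k+1}\le(1+1/k)\kappa_k$ for $k\ge1$.
\item[(iii)] $\Pb_\ba(M>j)\le9\rho^j(e^{\Theta/4}-1)$ for every $\ba$ and
$j\ge1$.
\end{itemize}
\end{lmm}
\begin{proof}
(i) A uniform point of $\{0,\dots,a\}$ is obtained by inspecting
$v=a,a-1,\dots$ in turn and accepting $v$ with probability $1/(v+1)$. The
next step resumes at the accepted level. So the numbers of visits to the
levels $v\le N$ at positive times are independent, and distributed as the
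$G_v$.

(ii) The first claim holds because $1/(\ell+1)\le d<1$. Convolutions and tail
sums preserve log-concavity, so $(s_k)$ is log-concave and
$\kappa_k\le\kappa_{k+1}$. Next, let $E_0,E_1,\dots$ be independent standard
exponentials. Then $S$ is Poisson with random mean
$\Xi=\sum_{v=\ell}^NE_v/v$. For $k\ge1$ this gives
\[
    k!\,s_k=\int_0^\infty ky^{k-1}e^{-y}\,\Pb(\Xi>y)\,\mathrm{d}y
    =\E\bigl(\min(\Xi,E_0)^k\bigr),
\]
and the outer equality also holds for $k=0$. Thus $(k!\,s_k)$ is log-convex,
which is the last inequality.

(iii) With $u=9/8$ we have
$\E(u^{G_v})=v/(v-\frac18)\le(1+1/v)^{1/4}$. So
$\phi_j(a)\le(e^{\theta(a)/4}-1)/(u^j-1)\le9\rho^j(e^{\theta(a)/4}-1)$. Now
sum over the particles.
\end{proof}

We will also use the following consequences of
\begin{equation}\label{mgf}
    \log\E(u^S)=\sum_{\ell\le v\le N}\log\frac{v}{v+1-u}
    =\sum_{\ell\le v\le N}\sum_{j\ge1}\frac{u^j-1}{j(v+1)^j}
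    \qquad(0<u<\ell+1).
\end{equation}
The mean $H:=\E(S)=\sum_v1/v$ lies in $[t,2t]$, and $\V(S)\le2H$. For
$0\le y\le1/2$ we have $\log\E(e^{y(S-H)})\le Cy^2t$. Each fixed cumulant of
$S$ is $t+O(1)$. Hence $(S-t)/\sqrt t$ tends to a standard normal variable,
with all moments, as $t\to\infty$.

\paragraph{Comparison with the free process.}
Although every parking step is conditioned, the total effect of the
conditioning is bounded.

\begin{thm}\label{thm:cmp}
For every $\ell$ and every initial configuration, $Y$ and $M$ can be coupled
so that $Y\le M$ and $\Pb(M-Y\ge j)\le C\rho^j$ for all $j\ge0$.
\end{thm}
\begin{proof}
Label the particles and keep the values of the removed ones, so that a free
step has a product distribution. The event that some particle drops is
decreasing. Increasing functions of independent variables are positively
correlated (Harris \cite{Harris}). Therefore
$K^+(\ba,\cdot)\preceq K(\ba,\cdot)\preceq K^-(\ba,\cdot)$ in the
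coordinatewise stochastic order. Also, $K(\ba,\cdot)$ increases with $\ba$.

Let $\tau$ be the first free step without a drop, and let the parking process
copy the first $\tau-1$ free steps. Stochastically ordered laws have an
ordered coupling (Strassen \cite{Strassen}), so from step $\tau$ on we can
keep the parking process below the free one. Thus $\tau-1\le Y\le M$.

Put $\Theta_k:=\Theta(\ba(k))$. Given $\ba(k)$, the next step has no drop
with probability $e^{-\Theta_k}$, and no step increases $\Theta$. By
Lemma~\ref{lm:life}(iii), for $j\ge3$,
\begin{align}
    \Pb(M-\tau+1\ge j)
    &\le9\rho^{j-2}\sum_{k\ge0}\E\bigl(e^{-\Theta_k}(e^{\Theta_k/4}-1)\bigr)
    \nonumber\\
    &\le9\rho^{j-2}\sum_{k\ge0}
    \E\bigl(e^{-\Theta_k/2}\min(\Theta_k,\log2)\bigr).\label{tau}
\end{align}
A particle has $a'+1\le(a+1)/2$ with probability at least $1/3$, and its
contribution to $\Theta$ then decreases by at least
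$\min(\theta(a),\log2)$. By independence,
\[
    Ke^{-\Theta/2}\ge e^{-\Theta/2}\bigl(1+\tfrac16\min(\Theta,\log2)\bigr).
\]
Telescoping shows that the last sum in \eqref{tau} is at most $6$.
\end{proof}

\paragraph{Poisson generating functions.}
Let $A_j(\ba):=\Pb_\ba(Y\le j)$, so that $A_0$ is the indicator of the empty
configuration. For $j\ge1$ put $\Delta_j:=A_j-KA_{j-1}$. Then
$\Delta_j(\emptyset)=0$, and for $\ba\ne\emptyset$, by \eqref{K},
\begin{equation}\label{Delta}
    \Delta_j=e^{-\Theta}(K^+-K^-)A_{j-1}
    =\frac{(K-K^-)A_{j-1}}{e^\Theta-1}.
\end{equation}
Iterating the definition gives the exact formula
\begin{equation}\label{exact}
    \Pb_\ba(Y\le k)=\Pb_\ba(M\le k)
    +\sum_{1\le j\le k}\E_\ba\bigl(\Delta_j(\ba(k-j))\bigr),
\end{equation}
whose right-hand side is an expectation over independent particles. The
following bounds are proved in the Appendix. We write $\ba+b$ for $\ba$ with
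an extra particle at level $b$, and ratios are read as $1$ when
$\ba=\emptyset$.

\begin{lmm}\label{lm:infl}
For $j\ge1$, with $\Theta,D,D_2$ evaluated at $\ba$,
\begin{align}
    |\Delta_j(\ba)|&\le C\rho^je^{-\Theta/4}D_2/D,\label{size}\\
    |\Delta_j(\ba+b)-\Delta_j(\ba)|&\le C\rho^je^{-D/8}\,d(b)
    \min\bigl\{1,(d(b)+\sqrt{D_2})/D\bigr\}.\label{infl}
\end{align}
\end{lmm}

Note that $D_2/D\le\min(1,D,\sqrt{D_2})$ for $\ba\ne\emptyset$.

For a finite measure $\mu$ on the levels, let $\xi$ be a Poisson
configuration of intensity $\mu$, and put
$\tilde\varphi(\mu):=\E(\varphi(\xi))$. The transform of $K\varphi$ is
$\tilde\varphi(\mu P)$, and
\begin{equation}\label{deriv}
    \frac{\partial\tilde\varphi}{\partial\mu(b)}(\mu)
    =\E\bigl(\varphi(\xi+b)-\varphi(\xi)\bigr).
\end{equation}
We write $\mu(g):=\sum_b\mu(b)g(b)$, and $\be_b$ for the unit mass at $b$.

For $1<\kappa\le\ell+1$ define a probability distribution on the levels by
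\[
    \pi_\kappa(b):=\frac{\kappa-1}{b}
    \prod_{\ell\le v<b}\Bigl(1-\frac{\kappa-1}{v}\Bigr)\qquad(b\ge\ell).
\]
Since $\pi_\kappa(b)-\pi_\kappa(b+1)=\kappa\pi_\kappa(b)/(b+1)$, we have
$\pi_\kappa P=\pi_\kappa/\kappa$, and so $\pi_\kappa(\phi_j)=\kappa^{-j}$.
The transform of \eqref{exact} now shows that
\begin{equation}\label{F}
    F_{\ell,\kappa}(w):=\lim_{j\to\infty}\tilde A_j(w\kappa^j\pi_\kappa)
    =e^{-w}+\sum_{j\ge1}\tilde\Delta_j(w\kappa^j\pi_\kappa)\qquad(w>0).
\end{equation}
The series converges because $|\Delta_j|\le e^{-\Theta}$ by \eqref{Delta}, so
that its $j$th term is at most $e^{-w\kappa^{j-1}}$ in absolute value. In
particular, $F_{\ell,\kappa}(w)$ is jointly continuous in $(\kappa,w)$.
Together with $Y\le M$, this bound gives
\begin{equation}\label{Fbd}
    e^{-w}\le F_{\ell,\kappa}(w)\le e^{-w}+\sum_{j\ge0}e^{-w\kappa^j}.
\end{equation}

For $z>0$, let $Z=Z(\ell,\kappa,z)$ be the integer-valued random variable
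with
\[
    \Pb(Z\le J)=F_{\ell,\kappa}(z\kappa^{-J})\qquad(J\in\mathbb{Z}).
\]
It is the limit in law of $Y-j$ for the initial intensity
$z\kappa^j\pi_\kappa$. The corresponding limit of $M-j$ is
$Z^*:=\lceil(\mathcal{G}+\log z)/\log\kappa\rceil$, where
$\Pb(\mathcal{G}\le y)=\exp(-e^{-y})$. Taking a subsequential limit in
Theorem~\ref{thm:cmp} gives a coupling with
\begin{equation}\label{ZZ}
    Z\le Z^*,\qquad\Pb(Z^*-Z\ge j)\le C\rho^j.
\end{equation}
The choice $\kappa=\ell+1$ gives $\pi_\kappa=\be_\ell$, which is the
situation of \cite{FHIM}.

\paragraph{Expected value of $Y_n$ in a fixed box.}
In this section constants may depend on $L$ and $\ell$. Put
\[
    q:=1-p,\qquad r:=\frac1{\ell+2},\qquad B:=\binom{L-\ell}{\ell},\qquad
    \delta:=\frac{\log(\ell+2)}{\log(\ell+1)}-1\in(0,1),
\]
so that $r=p^{1+\delta}$.

\begin{thm}\label{thm:fix}
For fixed $L\ge2\ell$, and with $u_n:=\log_{1/p}(Bn)$,
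\begin{gather}
    \E(Y_n)=u_n+Q_E(u_n)-\frac{L-2\ell}{\ell+1}\,
    \frac{\Psi(u_n)}{(Bn)^\delta}+o(n^{-\delta}),\label{mean}\\
    \V(Y_n)=Q_V(u_n)+O(n^{-\delta}),\label{var}\\
    |\Pb(Y_n\le k)-\Pb(X_{Bn}\le k)|\le Cn^{-\delta}e^{-c|k-u_n|}.\label{dist}
\end{gather}
Here $\Psi$ is continuous, $1$-periodic, strictly positive, and depends only
on $\ell$. In particular, the exponent $\delta$ in \eqref{mean} and
\eqref{dist} cannot be improved when $L>2\ell$.
\end{thm}
\begin{proof}
We may assume $L>2\ell$. Let $\ba'(k)$ be the free process started from $Bn$
particles at level $\ell$. Its intensity is $w_k\be_\ell$, where
$w_k:=Bnp^k$. By \eqref{explicit},
\begin{equation}\label{mu}
    \mu_k=w_k\be_\ell+\varepsilon_k\bigl(\be_{\ell+1}-(\ell+1)\be_\ell\bigr)
    +O\bigl(n(\ell+3)^{-k}\bigr),\qquad
    \varepsilon_k:=\frac{L-2\ell}{\ell+1}\,\frac{w_k^{1+\delta}}{(Bn)^\delta}.
\end{equation}
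We claim that $|\varphi|\le e^{-\Theta/4}$ implies
\begin{equation}\label{cmp}
    \E\bigl(\varphi(\ba(k))\bigr)-\E\bigl(\varphi(\ba'(k))\bigr)
    =O\bigl(n^{-\delta}w_k^{1+\delta}e^{-cw_k}\bigr).
\end{equation}
Replace the initial particles, one at a time, by Poisson$(1)$ numbers of
particles. Each replacement changes the law of one particle's contribution at
time $k$ by at most $s_k^2$ in total variation. The other particles provide a
factor $O(e^{-c\lambda_k})$. Since $\lambda_k\asymp w_k$, the total cost is
$O(n^{-1}w_k^2e^{-cw_k})$, and the same holds for $\ba'(k)$. Then interpolate
linearly between $\mu_k$ and $w_k\be_\ell$. By \eqref{deriv} and \eqref{mu},
this costs $O(\varepsilon_ke^{-cw_k})$. Since $w_k\le Bn$, \eqref{cmp}
follows.

Apply \eqref{cmp} to $A_0$ and, using \eqref{size}, to the $\Delta_j$ in
\eqref{exact}. This gives \eqref{dist}. Summation and \eqref{old} give
\eqref{var}.

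For \eqref{mean}, let $f(\ba):=\E_\ba(Y)$, which is at most a constant times
the number of particles. Let $R:=\sum_{j\ge1}\Delta_j=O(e^{-\Theta/4})$. Then
$f=1+Kf-R-A_0$, so that
\[
    \E(Y_n)=k+\E\bigl(f(\ba(k))\bigr)-\sum_{i<k}\E\bigl((R+A_0)(\ba(i))\bigr),
\]
and similarly for $X_{Bn}$. Fix $W\ge1$ and choose $k$ with
$w:=w_k\in[W,W/p)$. By \eqref{cmp}, the two sums over $i<k$ differ by
$O(n^{-\delta}e^{-cW})$. The replacement argument gives
$\E(f(\ba(k)))=\tf(\mu_k)+O_W(n^{-1})$, and likewise for $\ba'(k)$. Define
\[
    \tf_1(w):=\tf(w\be_\ell),\qquad
    \psi(w):=(\ell+1)\tf_1'(w)
    -\frac{\partial\tf}{\partial\mu(\ell+1)}(w\be_\ell).
\]
As $\tf$ is smooth, Taylor's formula and \eqref{mu} yield, for $n\to\infty$,
\begin{equation}\label{second}
    (Bn)^\delta\bigl(\E(Y_n)-\E(X_{Bn})\bigr)
    =-\frac{L-2\ell}{\ell+1}\,w^{1+\delta}\psi(w)+O(e^{-cW})+o(1).
\end{equation}

It remains to study $\psi$. By \eqref{K},
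$f=1+Kf-e^{-\Theta}(1+K^-f-f)$. With
$P^-(a,b):=P(a,b)\mathbf{1}_{b>a-\ell}$, the transform of this identity is
\begin{equation}\label{fe}
    \tf(\mu)=1+\tf(\mu P)
    -e^{-\mu(d)}\bigl(1+\tf(\mu P^-)-\tf((1-d)\mu)\bigr).
\end{equation}
At $\mu=w\be_\ell$ it reads $\tf_1(w)=1+\tf_1(pw)-e^{-pw}h(w)$, where
$h(w):=1+\tf_1(pw)-\tf_1(qw)$. Subtract this identity at $qw$ from the same
identity at $pw$. Also differentiate \eqref{fe} at $w\be_\ell$ in the
directions $\be_\ell$ and $\be_{\ell+1}$. We obtain
\begin{align*}
    h(w)&=(1-e^{-p^2w})h(pw)+e^{-pqw}h(qw),\\
    \tf_1'(w)&=p(1-e^{-pw})\tf_1'(pw)+e^{-pw}\bigl(p\,h(w)+q\tf_1'(qw)\bigr),\\
    \psi(w)&=r(1-e^{-pw})\psi(pw)
    +\ell re^{-pw}\bigl(h(w)+\psi(qw)+\mathbf{1}_{\ell\ge2}\tf_1'(qw)\bigr).
\end{align*}
(The indicator arises because the move from $\ell+1$ to $\ell$ is a drop only
when $\ell=1$.) Since $h(0)=1$, these equations show that all three functions
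are positive at $0$. Taking them in turn, none can have a first positive
zero, because the right-hand side would be positive there.

The three functions are $O(1+w)$. So $\chi(w):=w^{1+\delta}\psi(w)$ is
positive and satisfies
\[
    \chi(w)=\chi(pw)+O(e^{-cw}),\qquad \chi(w)\ge(1-e^{-pw})\chi(pw).
\]
Hence $\Psi(u):=\lim_{j\to\infty}\chi(p^{-u-j})$ exists and is continuous,
periodic and positive. Moreover $\chi(w)=\Psi(\log_{1/p}w)+O(e^{-cw})$.
Insert this in \eqref{second}, let $W\to\infty$, and use \eqref{old}. This
proves \eqref{mean}. A bound of smaller order in \eqref{dist} would, on
summation, contradict \eqref{mean}.
\end{proof}

\paragraph{Asymptotic distribution.}
From now on $L$ and $\ell$ may depend on $n$ in any way. For $n\ge3$ define,
by means of \eqref{explicit},
\[
    m:=\min\{k:\lambda_k\le1\},\qquad\kappa:=\kappa_m,\qquad
    z:=\lambda_m\in(1/\kappa,1],\qquad\sigma:=\frac{\kappa}{\kappa-1}.
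\]

\begin{thm}\label{thm:main}
There are absolute constants $n_0,c,C$ such that, for all $n\ge n_0$, all
$L\ge2\ell$ and all $J\in\mathbb{Z}$,
\begin{equation}\label{main}
    \bigl|\Pb(Y_n\le m+J)-F_{\ell,\kappa}(z\kappa^{-J})\bigr|
    \le\frac{C}{\log n}\,e^{-c|J|/\sigma}.
\end{equation}
The rate is optimal: for each $n\ge n_0$ and each $\ell$, the supremum over
$J$ of the left-hand side is at least $c/\log n$ for all sufficiently large
$L$.
\end{thm}

\paragraph{Outline of proof.}
We compare \eqref{exact} with \eqref{F} term by term. Near time $m$, the
intensity $\mu_k$ is close to $w_k\pi_\kappa$, where now
$w_k:=z\kappa^{m-k}$. The relative error is about
\[
    \eta:=\sigma^2/m,
\]
which can exceed $1/\log n$ by a factor of order $\log(2\kappa)$. The
estimate \eqref{infl} gains a factor $\kappa^{-1/2}$, which absorbs this
loss. We need two lemmas, both proved in the Appendix.

\begin{lmm}\label{lm:par}
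For $n\ge3$,
\[
    \sigma^2\asymp1+\frac{t}{\log n},\qquad
    \eta=O\Bigl(\frac{\log(2\kappa)}{\log n}\Bigr),\qquad
    m=H+O\bigl(\sqrt{t\log n}+\log n\bigr).
\]
Each of $|M-m|$, $|Y_n-m|$ and $|Z|$ exceeds $j\ge0$ with probability at most
$Ce^{-cj/\sigma}$.
\end{lmm}

\begin{lmm}\label{lm:qsd}
Let $x:=|k-m|/\sigma$, and suppose that $\eta(1+x)^2$ is smaller than a
suitable absolute constant. Then
\[
    |\kappa_k-\kappa|\le(\kappa-1)\eta x,\qquad
    1-\eta x^2\le\lambda_k/w_k\le1,
\]
and, for $i=1,2$,
\[
    \sum_{b\ge\ell}|\mu_k(b)-w_k\pi_\kappa(b)|\,\phi_i(b)
    =O\bigl(\eta(1+x)^2w_k\kappa^{-i}\bigr).
\]
\end{lmm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_J$ denote the left-hand side of \eqref{main}. By Lemma~\ref{lm:par},
\begin{equation}\label{tail}
    e_J\le Ce^{-c|J|/\sigma}.
\end{equation}
We will use that
\begin{equation}\label{gap}
    \lambda_k,w_k\le1/\kappa\quad(k>m),\qquad
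    \lambda_k,w_k\ge\kappa/2\quad(0\le k<m-1),
\end{equation}
which follows from Lemma~\ref{lm:life}(ii), and that $\lambda_k=w_k$ for
$k=m-1,m$.

\emph{Case 1: $\kappa\ge\log^4n$.} Consider a binomial or Poisson
configuration of intensity $\mu$. By \eqref{size} and the Cauchy--Schwarz
inequality,
\[
    \E|\Delta_j|\le C\rho^j\bigl(\E(e^{-D/2})\,\E(D_2)\bigr)^{1/2}
    \le C\rho^je^{-c\mu(d)}\mu(\phi_2)^{1/2}.
\]
For $\mu=w\pi_\kappa$ we have $\mu(\phi_2)=\mu(d)/\kappa$, so the bound is
$O(\rho^j\kappa^{-1/2})$. Thus, for every $\kappa$,
\begin{equation}\label{large}
    \sup\nolimits_w|F_{\ell,\kappa}(w)-e^{-w}|=O(\kappa^{-1/2}).
\end{equation}
For $\mu=\mu_k$ we have $\mu(d)=\lambda_{k+1}$ and
$\mu(\phi_2)=\lambda_{k+1}/\kappa_{k+2}$. The bound is again
$O(\rho^j\kappa^{-1/2})$, because $\kappa_{k+2}\ge\kappa$ if $k+2\ge m$, and
$\lambda_{k+1}\ge\kappa/2$ otherwise. Finally, \eqref{gap} gives
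$\Pb(M\le k)=e^{-w_k}+O(1/n+1/\kappa)$ for all $k$. By \eqref{exact},
$e_J=O(\log^{-2}n)$. The geometric mean of this bound and \eqref{tail} is
\eqref{main}.

\emph{Case 2: $\kappa<\log^4n$.} Now $\eta=O(\log\log n/\log n)$. By
\eqref{tail} we may assume $|J|\le C_1\sigma\log\log n$. In \eqref{exact} and
\eqref{F}, the terms with $j>C_2\log\log n$ contribute
$O((\log n)^{-1-C_1})$ if $C_2$ is large, and this is small enough. The
remaining terms, including $j=0$, involve times $k=m+J-j$ with
$x=|k-m|/\sigma=O(\log\log n)$. So Lemma~\ref{lm:qsd} applies to them.

Write $w:=w_k$. Since $1/\sigma\le\log\kappa\le(1+\log\kappa)/\sigma$, we
have
\begin{equation}\label{w}
    \min(w,1/w)+\min(w/\kappa,\kappa/w)=O(e^{-x}),\qquad w\le n^{o(1)}.
\end{equation}
The total variation distance between $\ba(k)$ and a Poisson configuration of
intensity $\mu_k$ is at most $ns_k^2\le n^{-1+o(1)}$, which is
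$O(e^{-x}/\log n)$. So we may replace the former by the latter.

The leading terms $e^{-\lambda_k}$ and $e^{-w}$ are equal for $k=m-1,m$. For
other $k$ they differ by $O(\eta x^2\min(w,1/w))$. By \eqref{gap} and
\eqref{w}, this is $O(\eta\kappa^{-1/2}x^2e^{-x/2})$.

For the other terms, let $\mu$ be a convex combination of $\mu_k$ and
$w\pi_\kappa$. Lemma~\ref{lm:qsd} gives $\mu(d)\ge w/(2\kappa)$ and
$\mu(d^2)\le Cw/\kappa^2$. A Poisson configuration $\xi$ of intensity $\mu$
satisfies $\E(e^{-yD})\le\exp(-y\mu(d)+y^2\mu(d^2)/2)$ for $y>0$. Taking $y$
to be a small multiple of $\kappa$, we get
$\Pb(D\le w/(4\kappa))\le e^{-cw}$. Also $\E(\sqrt{D_2})\le C\sqrt w/\kappa$.
Hence, by \eqref{infl},
\begin{align*}
    \E|\Delta_j(\xi+b)-\Delta_j(\xi)|
    &\le C\rho^jd(b)\Bigl(e^{-cw}+e^{-cw/\kappa}
    \min\Bigl\{1,\frac{\kappa d(b)+\sqrt w}{w}\Bigr\}\Bigr)\\
    &\le C\rho^j\bigl(\phi_1(b)+\kappa\phi_2(b)\bigr)w^{-1/2}e^{-cw/\kappa}.
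\end{align*}
Integrate \eqref{deriv} along the segment from $\mu_k$ to $w\pi_\kappa$.
Lemma~\ref{lm:qsd} and \eqref{w} give
\begin{align*}
    |\tilde\Delta_j(\mu_k)-\tilde\Delta_j(w\pi_\kappa)|
    &\le C\rho^j\frac{\eta}{\sqrt\kappa}\,(1+x)^2
    \sqrt{w/\kappa}\;e^{-cw/\kappa}\\
    &\le C\rho^j\frac{\eta}{\sqrt\kappa}\,(1+x)^2e^{-x/2}.
\end{align*}
By Lemma~\ref{lm:par}, $\eta/\sqrt\kappa=O(1/\log n)$. Since
$\sum_{j\ge0}\rho^je^{-|J-j|/(4\sigma)}=O(e^{-c|J|/\sigma})$, summing over
$j$ proves \eqref{main}.

\emph{Optimality.} Fix $n$ and $\ell$, and let $L\to\infty$. By
Theorem~\ref{thm:cmp} and the normal limit of $S$, the distribution function
of $(Y_n-t)/\sqrt t$ tends to $\Phi^n$, where $\Phi$ is the standard normal
one. By Lemma~\ref{lm:par} and \eqref{ZZ}, every subsequential limit of
$(m+Z-t)/\sqrt t$ is a Gumbel law with some location and scale.

It remains to recall Hall's observation \cite{Hall} that $\Phi^n$ has
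distance at least $c/\log n$ from all such laws. Indeed, the function
$-\log(-\log\Phi(y)^n)$ has second derivative $1+o(1)$ on the interval where
$1/2\le-\log\Phi(y)^n\le2$. This interval has length of order
$(\log n)^{-1/2}$. So the function differs there from every affine function
by at least $c/\log n$ at some point, while for a Gumbel law the
corresponding function is affine.
\end{proof}

\paragraph{The limit laws.}
Let $I(y):=y\log y-y+1$ for $y\ge1$. Every sequence of parameters with
$n+t\to\infty$ has a subsequence covered by the following result.

\begin{cor}\label{cor}
If $n$ is fixed and $t\to\infty$, then $(Y_n-t)/\sqrt t$ converges, with all
moments, to the maximum of $n$ independent standard normal variables.

Suppose instead that $n\to\infty$, $\ell\to\ell_\infty\in[1,\infty]$ and
$(\log n)/t\to\alpha\in[0,\infty]$. Then
\begin{equation}\label{klim}
    \kappa\to\kappa_\infty:=\min\{\ell_\infty+1,\,I^{-1}(\alpha)\}.
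\end{equation}
\begin{itemize}
\item[(i)] If $\alpha=0$, then $(Y_n-m)/\sigma$ converges in law to
$\mathcal{G}$.
\item[(ii)] If $1<\kappa_\infty<\infty$, then $Y_n-m$ is tight, and is
approximated by the discrete law of $Z(\ell,\kappa_\infty,z)$ when
$\ell_\infty=\infty$ or $\ell=\ell_\infty$.
\item[(iii)] If $\alpha=\ell_\infty=\infty$, then $Y_n$ is asymptotically
concentrated on two consecutive values.
\item[(iv)] Let $\ell$ be fixed. There are integers $n'\to\infty$ with
$\sup_k|\Pb(Y_n\le k)-\Pb(X_{n'}\le k)|\to0$ if and only if
$\alpha\ge(\ell+1)\log(\ell+1)-\ell$.
\end{itemize}
\end{cor}

Part (iii) includes the passage to continuous space, where $\ell\to\infty$
and $L/\ell$ stays bounded. For $\ell=1$, part (iv) says that the law found
in \cite{FHIM} persists up to $L=n^{1/(2\log2-1)}=n^{2.588\dots}$, and for no
larger exponent.

\begin{proof}
The first claim follows from Theorem~\ref{thm:cmp} and the normal limit of
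$S$.

We next prove \eqref{klim}. If $\alpha=0$, then $\sigma\to\infty$ by
Lemma~\ref{lm:par}, so $\kappa\to1$. For fixed $u<\ell_\infty+1$,
\eqref{mgf} gives $\log\E(u^S)=(u-1)t+O_u(1)$. If $\alpha=\infty$ and $u>1$,
Markov's inequality then gives $m\le(1+o(1))\log_un$. Thus
$\kappa\ge n^{1/m}\ge u-o(1)$, and $\kappa\to\ell_\infty+1$.

If $0<\alpha<\infty$, then $t\to\infty$. The G\"artner--Ellis theorem
\cite[Theorem 2.3.6]{DZ} gives $-t^{-1}\log s_{\lfloor yt\rfloor}\to I(y)$
for $1<y<\ell_\infty+1$. The sequence $-\log s_k$ is convex with increments
$\log\kappa_k$, so $\kappa_{\lfloor yt\rfloor}\to e^{I'(y)}=y$. For such $y$,
eventually $m>yt$ if $I(y)<\alpha$, and $m\le yt$ if $I(y)>\alpha$. As
$\kappa_k$ is nondecreasing and at most $\ell+1$, \eqref{klim} follows.

Part (i) follows from Theorem~\ref{thm:main} and \eqref{ZZ}. Part (ii)
follows from Theorem~\ref{thm:main}, the tail bounds, and the continuity of
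the series \eqref{F} in $\kappa$. This continuity is uniform in $\ell$,
because
$\pi_{\kappa'}\ge\frac{\kappa'-1}{\kappa''-1}\pi_{\kappa''}$ for
$\kappa'\le\kappa''$. In (iii), \eqref{large} gives
$\Pb(Y_n\le m+J)=\exp(-z\kappa^{-J})+o(1)$. The two values are $m-1,m$ if
$z\le\kappa^{-1/2}$, and $m,m+1$ otherwise.

In (iv), the condition on $\alpha$ means that $\kappa_\infty=\ell+1$.
Theorem~\ref{thm:main} with $L=2\ell$ gives
$\Pb(X_{n'}\le k)=F_{\ell,\ell+1}(n'p^k)+o(1)$. If $\kappa_\infty=\ell+1$,
take $n'=\lfloor z(\ell+1)^m\rfloor\ge n$ and use (ii). If
$\kappa_\infty=1$, then $Y_n$ is not tight under any centering, by (i),
whereas $X_{n'}$ is tight after centering. In the remaining case, the
subsequential limit laws differ. Indeed, by \eqref{Fbd},
$\log(-\log\Pb(Z\le-j))\sim j\log\kappa$ as $j\to\infty$, so the law of $Z$
determines $\kappa$ even after a shift.
\end{proof}

\paragraph{The mean and the variance in a growing box.}
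Recall that $R=\sum_j\Delta_j$, and put
$c_\ell:=\sum_{b\ge\ell}R(\{b\})/b$. This series converges, with a sum
bounded uniformly in $\ell$, by \eqref{size}.

\begin{thm}\label{thm:mom}
\begin{itemize}
\item[(i)] For $n\ge n_0$, uniformly in $L$ and $\ell$,
\[
    \E(Y_n)=m+\E(Z)+O(\sigma/\log n),\qquad
    \V(Y_n)=\V(Z)+O(\sigma^2/\log n).
\]
\item[(ii)] If $t/\log(2n)\to\infty$, then
$\E(Y_n)=\sum_{k\ge0}\bigl(1-(1-s_k)^n\bigr)-c_\ell+o(1)$.
\item[(iii)] For all $n$, $L$ and $\ell$,
\[
    1+\V(Y_n)\asymp1+\frac{\log(L/\ell)}{\log(2n)}.
\]
\end{itemize}
\end{thm}

Parts (i) and (ii) together determine the mean up to $o(1)$ whenever
$n+L/\ell\to\infty$.

\begin{proof}
Part (i) follows by summing \eqref{main}. By \eqref{ZZ},
$\V(Z)^{1/2}=\V(\mathcal{G})^{1/2}\sigma+O(1)$. So (i) and
Lemma~\ref{lm:par} give (iii) for large $n$. For bounded $n$, (iii) follows
from Theorem~\ref{thm:cmp} and the first claim of Corollary~\ref{cor}.

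For (ii), start with one particle at level $a$. Its expected number of visits
to $b\le a$ at positive times is $\E(G_b)=1/b$. Summing \eqref{exact} over
$k$ and using \eqref{size}, we get
\begin{equation}\label{one}
    \E_{\{a\}}(M-Y)=R(\{a\})+\sum_{\ell\le b\le a}\frac{R(\{b\})}{b}
    =c_\ell+O(e^{-\theta(a)/4}).
\end{equation}
Now start with $n$ particles, and let $M'$ be the first time at which at most
one free particle remains. We claim that $M-M'\to\infty$ in probability. For
bounded $n$ this follows from the normal limit of $S$. If $n\to\infty$, then
$\sigma\to\infty$ and $\eta\to0$. Fix $\Lambda$ and $j$. For
$|k-m|\le\Lambda\sigma$, the expected number of particles removed at step $k$
is $\lambda_k(\kappa_k-1)=O_\Lambda(1/\sigma)$, by Lemma~\ref{lm:qsd}. So the
expected number of pairs removed within $j$ steps of each other in this
window is $O_{\Lambda,j}(1/\sigma)$. The tail bound for $M$ now proves the
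claim.

By \eqref{tau}, $\Pb(\tau>M')\to1$. By the claim and
Lemma~\ref{lm:life}(iii), $\Theta(\ba(M'))\to\infty$ in probability. On the
event $\tau>M'$ the two processes agree at time $M'$, so the Markov property
and \eqref{one} give $\E(M-Y_n;\,\tau>M')=c_\ell+o(1)$. The complementary
event contributes $o(1)$, since $M-Y_n$ has a bounded second moment.
\end{proof}

\section*{Appendix. Proofs of the technical estimates}

\begin{proof}[Proof of Lemma~\ref{lm:infl}]
Let $\ba\ne\emptyset$ and $d_i:=d(a_i)$. On all configurations below $\ba$,
Theorem~\ref{thm:cmp} and Lemma~\ref{lm:life}(iii) give
\[
    0\le1-A_{j-1}\le\Omega:=9\rho^{j-1}e^{\Theta/4}.
\]
Change the particles one at a time from free to conditioned on not dropping.
This gives
\[
    U(\ba):=(K-K^-)A_{j-1}(\ba)=\sum_id_i\zeta_i,\qquad
    \zeta_i:=\E\bigl(A_{j-1}(\xi_i+a_i^+)-A_{j-1}(\xi_i+a_i^-)\bigr).
\]
Here $a_i^+$ and $a_i^-$ are the new levels of particle $i$, given a drop and
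given no drop. The configuration $\xi_i$ is formed by the other particles;
those before $i$ are conditioned not to drop, and those after $i$ are free.

Since $a_i^+<a_i^-$, the difference in $\zeta_i$ vanishes unless
$a_i^-\ge\ell$. This event has probability
$\min(1,(a_i-\ell+1)/\ell)\le2d_i$. Hence $|\zeta_i|\le2d_i\Omega$ and
$|U(\ba)|\le2\Omega D_2$. Now \eqref{size} follows from \eqref{Delta} and
$e^\Theta-1\ge De^{\Theta/2}$.

The bound \eqref{infl} follows from \eqref{size} when $\ba=\emptyset$. It
also follows when $\theta(b)>1$, since then $d(b)>1/2$ and
$e^{-D/4}\le Ce^{-D/8}/(1+D)$.

Otherwise, put the new particle last. It adds a term $O(\Omega d(b)^2)$ to
$U$. It also changes each $\zeta_i$ by $O(\Omega d_id(b))$, because it
survives independently with probability $d(b)$. Thus
$U(\ba+b)-U(\ba)=O(\Omega d(b)(d(b)+D_2))$. With
$\Theta':=\Theta+\theta(b)\ge D+d(b)$, we have
\[
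    \Delta_j(\ba+b)-\Delta_j(\ba)=\frac{U(\ba+b)-U(\ba)}{e^{\Theta'}-1}
    -\Delta_j(\ba)\,\frac{d(b)}{1-e^{-\Theta'}}.
\]
Use $e^y-1\ge ye^{y/2}$, $1/(1-e^{-y})\le1+1/y$ and \eqref{size}. The
right-hand side is then at most
\[
    C\rho^je^{-D/4}(1+D)\,d(b)\,\frac{d(b)+D_2/D}{d(b)+D}
\]
in absolute value. Since $D_2/D\le\min(D,\sqrt{D_2})$, this proves
\eqref{infl}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:par}]
The Chernoff bound from \eqref{mgf} gives
$m\le H+C(\sqrt{t\log n}+\log n)$. By Chebyshev's inequality,
$m_0:=\max(0,\lfloor H-2\sqrt H\rfloor)$ satisfies $s_{m_0}\ge1/2$. So
$m>m_0$, which proves the estimate for $m$ and shows that $m\ge c(1+t)$.

Since $\kappa_k$ is nondecreasing,
$\kappa^{m-m_0}\ge s_{m_0}/s_m\ge n/2$. Hence
\[
    \sigma\le1+1/\log\kappa\le C\bigl(1+\sqrt{t/\log n}\,\bigr).
\]
Also $\kappa^m\ge n$. Therefore
$\eta\le C(1/m+1/\log n)\le C\log(2\kappa)/\log n$.

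For the lower bound on $\sigma$, let $1\le i\le m/(2\sigma)$.
Lemma~\ref{lm:life}(ii) gives
\[
    \kappa_{m-i}\ge\kappa(1-i/m)\ge(\kappa+1)/2\ge1+1/(2\sigma).
\]
Since $n>1/s_{m-1}=\prod_{k<m}\kappa_k$, we get
$\log n\ge\lfloor m/(2\sigma)\rfloor/(3\sigma)$. Thus
$t\le Cm\le C\sigma^2\log n$.

For the tails, $\Pb(M>m+j)\le\lambda_{m+j}\le\kappa^{-j}\le e^{-j/\sigma}$.
The sequence $\Pb(M\le k)=\Pb(S<k)^n$ is log-concave, and
\[
    \frac{\Pb(M\le m-1)}{\Pb(M\le m)}\le e^{-(\lambda_{m-1}-\lambda_m)}
    =e^{-\lambda_{m-1}/\sigma}\le e^{-1/\sigma}.
\]
So $\Pb(M\le m-j)\le e^{-j/\sigma}$. Similar bounds for $Z^*$ are immediate
from $1/\kappa<z\le1$. Theorem~\ref{thm:cmp} and \eqref{ZZ} transfer these
bounds to $Y_n$ and $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:qsd}]
The hypothesis implies $k\ge m/2$. By Lemma~\ref{lm:life}(ii),
$\kappa_k/\kappa$ lies between $1$ and $k/m$. This gives the first estimate.
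Multiplying the same bounds over the times between $k$ and $m$ gives
$1-(k-m)^2/m\le\lambda_k/w_k\le1$, which is the second.

Let $\nu:=\mu_k/\lambda_k$. We first compare $\nu$ with $\pi_{\kappa_k}$. Put
$U_k(b):=\Pb(a_k\ge b)$ and $\kappa_k(b):=U_{k-1}(b)/U_k(b)$, for
$\ell\le b\le N$. Condition on whether $G_b=0$ in Lemma~\ref{lm:life}(i).
This gives $(b+1)U_k(b)=U_{k-1}(b)+bU_k(b+1)$, that is,
\begin{equation}\label{haz}
    \Pb(a_k=b)=\frac{U_{k-1}(b)-U_k(b)}{b}
    =\frac{\kappa_k(b)-1}{b}\,U_k(b)\qquad(k\ge1).
\end{equation}
By log-concavity, $\kappa_k(b)$ is nondecreasing in $k$. So, for $b<N$,
\eqref{haz} shows that $U_k(b+1)/U_k(b)$ is nonincreasing in $k\ge0$.
Equivalently, $\kappa_k(b+1)\ge\kappa_k(b)$. Thus
$\kappa_k(b)\ge\kappa_k$.

It follows that $\nu$ has hazard rate at least $(\kappa_k-1)/b$, which is the
hazard rate of $\pi_{\kappa_k}$. Hence $\nu$ also has the smaller tails, and
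the measure
\[
    \nu^\circ(b):=\frac{\kappa_k-1}{b}\,\frac{U_k(b)}{s_k}
\]
lies below both $\nu$ and $\pi_{\kappa_k}$.

Summing \eqref{haz} over later times gives
$U_k(b)/b=\sum_{j\ge1}\Pb(a_{k+j}=b)$. Also, by Lemma~\ref{lm:life}(ii),
$\kappa_k^{-j}(1-j^2/k)\le s_{k+j}/s_k\le\kappa_k^{-j}$. Therefore
\[
    \nu^\circ(\phi_i)=(\kappa_k-1)\sum_{j\ge1}\frac{s_{k+i+j}}{s_k}
    \ge\kappa_k^{-i}\Bigl(1-\frac{\kappa_k-1}{k}
    \sum_{j\ge1}(i+j)^2\kappa_k^{-j}\Bigr)
    =\kappa_k^{-i}\bigl(1-O(\eta)\bigr).
\]
Since $\nu(\phi_i)\le\pi_{\kappa_k}(\phi_i)=\kappa_k^{-i}$, we conclude that
\[
    |\nu-\pi_{\kappa_k}|(\phi_i)\le(\nu+\pi_{\kappa_k}-2\nu^\circ)(\phi_i)
    =O(\eta\kappa^{-i}).
\]

Finally, if $\kappa'\le\kappa''$, then
$\frac{\kappa'-1}{\kappa''-1}\pi_{\kappa''}$ lies below both
$\pi_{\kappa'}$ and $\pi_{\kappa''}$. The same argument and the first
estimate give $|\pi_{\kappa_k}-\pi_\kappa|(\phi_i)=O(\eta x\kappa^{-i})$.
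Combining the last two bounds with the estimate for $\lambda_k/w_k$ completes
the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} G. Alsmeyer and A. Marynych, Renewal approximation for the
absorption time of a decreasing Markov chain, arXiv:1509.01704.

\bibitem{ACH} C. W. Anderson, S. G. Coles and J. H\"usler, Maxima of
Poisson-like variables and related triangular arrays, \emph{Ann. Appl.
Probab.} \textbf{7} (1997), 953--971.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.

\bibitem{FHIM} M. Fuchs, H.-K. Hwang, Y. Itoh and H. Mahmoud, A binomial
splitting process in connection with corner parking problems, \emph{J. Appl.
Probab.} \textbf{51} (2014); arXiv:1307.5610.

\bibitem{Gnedin} A. V. Gnedin, Counting the chain records: the product case,
arXiv:math/0510042.

\bibitem{Hall} P. Hall, On the rate of convergence of normal extremes,
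\emph{J. Appl. Probab.} \textbf{16} (1979), 433--439.

\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in
a certain percolation process, \emph{Proc. Cambridge Philos. Soc.}
\textbf{56} (1960), 13--20.

\bibitem{Janson} S. Janson, One-sided interval trees, \emph{J. Iran. Stat.
Soc.} \textbf{3} (2004), 149--164.

\bibitem{JLL} S. Janson, C. Lavault and G. Louchard, Convergence of some
leader election algorithms, \emph{Discrete Math. Theor. Comput. Sci.}
\textbf{10} (2008); arXiv:0802.1389.

\bibitem{KL} P. L. Krapivsky and J. M. Luck, On multidimensional record
patterns, arXiv:1912.03938.

\bibitem{Stepanov} A. V. Stepanov, Limit theorems for weak records,
\emph{Theory Probab. Appl.} \textbf{37} (1992), 570--574.

\bibitem{Strassen} V. Strassen, The existence of probability measures with
given marginals, \emph{Ann. Math. Statist.} \textbf{36} (1965), 423--439.

\end{thebibliography}

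\end{document}
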